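\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\ws}{w^\star}

\title{A Short Proof of the Exact Convergence Rate of the\\
Independent Metropolis--Hastings Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ws<\infty$ be the supremum of the ratio of target to proposal in the
Independent Metropolis--Hastings (IMH) algorithm. Wang proved that, on continuous
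state spaces, the worst-case total variation distance after $n$ steps is
$(1-1/\ws)^n$ and that, under Lipschitz conditions, every starting point has
convergence rate $1-1/\ws$. He obtained counterparts on discrete spaces by a
separate argument. We derive all of these results from one elementary coupling,
with no formula for the $n$-step kernel, no volume estimates and no eigenvectors.
The proof does not need the Lipschitz conditions, whose removal Wang posed as an
open problem.
\end{abstract}

\noindent\textbf{Keywords:} Independent Metropolis--Hastings, coupling, exact
convergence rate.

\section{Introduction}\label{sec:intro}

Convergence bounds for Markov chain Monte Carlo algorithms are usually one-sided,
and few samplers have a known exact rate. The Independent Metropolis--Hastings
(IMH) algorithm \cite{Hastings,Tierney} is an exception. It samples from a target
$\pi$ using proposals from a fixed distribution $p$, and its behaviour is governed
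by the weight $w=d\pi/dp$. For bounded weights, Wang \cite{Wang} studied two
questions.
\begin{itemize}
\item (Q1) \emph{How far from $\pi$ can the chain be after $n$ steps?}
\item (Q2) \emph{Can a good starting point improve the exponential rate?}
\end{itemize}
Put $\ws=\sup w$ and $\rho=1-1/\ws$. On continuous state spaces, Wang showed that
the answer to Q1 is exactly $\rho^n$, and that the answer to Q2 is negative under
certain regularity conditions: the rate is $\rho$ from every point.

The second result is the difficult one. Its proof starts from the Smith--Tierney
formula for the $n$-step kernel \cite{ST}, estimates that formula on a shrinking
set of nearly maximal weight, and uses Lipschitz continuity to bound the volume of
the set. On finite spaces, Wang uses Liu's diagonalization of the transition matrix
\cite{Liu} instead.

\subsection{Our contributions}

We replace both arguments by one observation. \emph{If two IMH chains use the same
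random numbers, then a chain that has accepted at least one proposal is never
heavier than the other.} Applied with one chain started at $x$ and the other
started from $\pi$, this gives at once
\begin{equation}\label{eq:main}
\|P^n(x,\cdot)-\pi\|_\TV\ \ge\ \pi(w\ge s)\Bigl(1-\frac1s\Bigr)^n
\qquad\text{whenever } s\ge1 \text{ and } s>w(x).
\end{equation}
Taking $n$th roots, and then letting $s\uparrow\ws$, answers Q2. Since $s$ stays
fixed while $n\to\infty$, the size of $\pi(w\ge s)$ is irrelevant, provided that
it is positive. This is why no Lipschitz condition is needed.

The same coupling answers Q1. There Wang's argument was already short, and our
gain is only that one construction serves for everything. Table~\ref{tab} lists
the four convergence theorems of \cite{Wang}, numbered as in the arXiv version,
and the places where they are proved here. Our proofs rely on no earlier results.

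\begin{table}[ht]
\centering
\caption{Wang's theorems and their proofs in this paper.}\label{tab}
\begin{tabular}{l|l|l|l}
\hline
State space & Statement & In \cite{Wang} & Here\\
\hline
Continuous & worst-case distance equals $\rho^n$ & Theorem 2 & Theorem \ref{thm:speed}\\
Continuous & rate $\rho$ at every point & Theorem 3 & Theorem \ref{thm:point}\\
Discrete & worst-case distance in $[c_1\rho^n,c_2\rho^n]$ & Theorem 5 & Corollary \ref{cor:discrete}\\
Discrete & rate $\rho$ at every point & Theorem 6 & Corollary \ref{cor:discrete}\\
\hline
\end{tabular}
\end{table}

\subsection{Organization}

Section~\ref{sec:prelim} sets up the coupling and discusses earlier work.
Section~\ref{sec:general} proves the two theorems on an arbitrary state space, and
Section~\ref{sec:discrete} reads off the discrete case. Section~\ref{sec:rej}
interprets the argument in terms of rejection sampling.

\section{Preliminaries}\label{sec:prelim}

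\subsection{The IMH algorithm}

Let $\calX$ be a measurable space in which singletons are measurable. Let $p$ and
$\pi$ be probability measures on $\calX$ with $\pi(dx)=w(x)\,p(dx)$, where
$w:\calX\to[0,\infty)$ is measurable. When the two measures are given by densities
or mass functions, $w$ is their ratio and $\calX$ is the set on which that of $p$
is positive. We assume that $\ws=\sup_x w(x)$ is finite and put $\rho=1-1/\ws$.
Since $\int w\,dp=1$, we have $\ws\ge1$.

Take proposals $Z_1,Z_2,\ldots\sim p$ and variables $U_1,U_2,\ldots$ uniform on
$(0,1)$, all independent. At time $k$, a chain at $y$ accepts $Z_k$ if
$U_k\,w(y)\le w(Z_k)$, and otherwise stays at $y$. Equivalently,
\begin{equation}\label{eq:rule}
\text{a chain at $y$ accepts $Z_k$ if and only if}\quad
w(y)\le V_k,\quad\text{where } V_k=\frac{w(Z_k)}{U_k}\ \ge\ w(Z_k).
\end{equation}
Let $P$ be the resulting transition kernel. Starting from $\pi$, accepted moves
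from $y$ to $z$ have the symmetric measure $\min\{w(y),w(z)\}\,p(dy)\,p(dz)$, so
$\pi$ is invariant.

\subsection{Markov chain convergence and the coupling}

For $n\ge1$, write
\[
\Delta_n(x)=\|P^n(x,\cdot)-\pi\|_\TV=\sup_A|P^n(x,A)-\pi(A)|,
\qquad d(n)=\sup_{x:\,w(x)>0}\Delta_n(x).
\]
The convergence rate at $x$ is $r(x)=\lim_n\Delta_n(x)^{1/n}$, when the limit
exists.

Fix $x$. Start a chain $X$ at $X_0=x$, and a chain $Y$ at $Y_0\sim\pi$ independent
of the sequence $(Z_k,U_k)$. Update both by \eqref{eq:rule}, with the same $Z_k$
and $U_k$. Once the chains meet, they stay together. Since $Y_n\sim\pi$, every
measurable set $A$ satisfies
\begin{equation}\label{eq:diff}
\pi(A)-P^n(x,A)=\bE\bigl[\one_A(Y_n)-\one_A(X_n)\bigr].
\end{equation}

We need one family of events, all independent of $Y_0$:
\[
E_n(s)=\{V_1<s,\ \ldots,\ V_n<s\},\qquad s\ge1.
\]
By \eqref{eq:rule}, on $E_n(s)$ the first $n$ proposals all have weight less than
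$s$, and a chain of weight at least $s$ rejects them all. Moreover,
$\Prob(V_k\ge s)=\int\min\{1,w/s\}\,dp\le1/s$, with equality for $s=\ws$. Hence
\begin{equation}\label{eq:E}
\Prob(E_n(s))\ge\Bigl(1-\frac1s\Bigr)^n,\qquad \Prob(E_n(\ws))=\rho^n .
\end{equation}

\subsection{Related works}

The bound $d(n)\le\rho^n$ is classical \cite{Tierney,MT}. The matching lower bound
comes from the probability of rejecting every proposal; this argument is due to
Wang \cite{Wang}, and we keep it. Brown and Jones \cite{BJ} extended Wang's
theorems to Wasserstein distances, which we do not consider. Their treatment of
arbitrary starting points also uses the Smith--Tierney formula and Lipschitz
conditions.

The coupling above appears in Liu \cite{Liu} and in Roberts and Rosenthal
\cite{RR}. Deligiannidis, Jacob, Khribch and Wang \cite{DJKW} showed that it is
maximal for two deterministic starting points. It is well known that the IMH chain
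is monotone when states are ordered by weight \cite{CT,DMS}, and
Lemma~\ref{lem:light} is a variant of that fact which needs no ordering of the
initial states. For the use of ordered couplings to obtain sharp rates, see Lund
and Tweedie \cite{LT}.

Upper level sets of $w$ serve as test sets in \cite{Wang} and, for unbounded
weights, in \cite{RR}. For the chain started from $p$, Brown
\cite[Section~5]{Brown} recently derived from the Smith--Tierney formula an
integral expression for the discrepancy on these sets, in order to rule out
cutoff. An analogue of \eqref{eq:main} for that initial law can be extracted from
his expression. Our contribution is the direct proof of \eqref{eq:main} and its
use for Q2.

\section{IMH on general state spaces}\label{sec:general}

\subsection{Exact convergence speed}

\begin{theorem}\label{thm:speed}
For every $x\in\calX$ and $n\ge1$,
\[
\Delta_n(x)\le(1-\pi\{x\})\,\rho^n,\qquad\text{with equality if } w(x)=\ws .
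\]
If $\pi$ has no atoms, then $d(n)=\rho^n$, whether or not $\ws$ is attained.
\end{theorem}

\begin{proof}
If $V_k\ge\ws$, both chains accept $Z_k$. Hence $X_n=Y_n$ outside the event
$F=E_n(\ws)\cap\{Y_0\ne x\}$, and \eqref{eq:diff} gives
$\Delta_n(x)\le\Prob(F)=(1-\pi\{x\})\rho^n$.

Suppose that $w(x)=\ws$. On $F$ we have $X_n=x$, and also $Y_n\neq x$, because
$Y_n$ is either $Y_0$ or a proposal of weight less than $\ws$. So the set
$A=\{x\}$ gives equality.

Finally, for any $x$ with $w(x)\ge1$ we have $X_n=x$ on $E_n(w(x))$, so
\begin{equation}\label{eq:hold}
\Delta_n(x)\ge P^n(x,\{x\})-\pi\{x\}\ge\Bigl(1-\frac1{w(x)}\Bigr)^n-\pi\{x\}.
\end{equation}
If $\pi$ has no atoms, letting $w(x)\to\ws$ gives $d(n)\ge\rho^n$.
\end{proof}

\subsection{Convergence rate at every point}

We only need to know that the supremum of $w$ is not an artifact of a null set:
\begin{equation}\label{eq:H}
\pi(w\ge s)>0\quad\text{for every } s<\ws. \tag{H}
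\end{equation}
This is automatic for continuous densities, as assumed in \cite{Wang}. Indeed, for
$0<s<\ws$ the set $\{w>s\}$ is then nonempty and open, and the density of $\pi$ is
positive on it. (When $\calX$ is a proper subset of $\mathbb R^d$, this uses that
its nonempty relatively open subsets have positive volume. That is implicit in
\cite{Wang}, where $\pi$ is integrated over balls. Remark~\ref{rem:H} covers all
other cases.)

\begin{theorem}\label{thm:point}
Inequality \eqref{eq:main} holds for every $x\in\calX$ and $n\ge1$. Under
\eqref{eq:H},
\[
r(x)=1-\frac1{\ws}\qquad\text{for every $x\in\calX$ with } \pi\{x\}<1 .
\]
\end{theorem}

The condition $\pi\{x\}<1$ excludes only the case $\pi=\delta_x$, in which the
chain is stationary from the start. The proof rests on the following lemma.

\begin{lemma}\label{lem:light}
If $X$ accepts at least one of the first $n$ proposals, then $w(X_n)\le w(Y_n)$.
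\end{lemma}

\begin{proof}
Let $k\le n$ be the last time at which $X$ accepts, so that $X_n=X_k=Z_k$. At time
$k$, either $Y$ accepts and $Y_k=Z_k$, or $Y$ rejects and $w(Y_k)>V_k\ge w(Z_k)$.
In both cases $w(Y_k)\ge w(X_k)$. The chain $X$ rejects the proposals at times
$k+1,\ldots,n$. By \eqref{eq:rule}, so does $Y$, which is at least as heavy. Hence
$w(Y_n)=w(Y_k)\ge w(X_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $s\ge1$ with $s>w(x)$, and put $A=\{w\ge s\}$. Since $x\notin A$, the chain
$X$ can be in $A$ only after accepting a proposal. By Lemma~\ref{lem:light},
$X_n\in A$ therefore implies $Y_n\in A$, so the integrand in \eqref{eq:diff} is
nonnegative. It equals $1$ on $\{Y_0\in A\}\cap E_n(s)$, because there $Y$ does
not move and no proposal lies in $A$. By \eqref{eq:E},
\[
\Delta_n(x)\ge\pi(A)-P^n(x,A)\ge\Prob(Y_0\in A)\,\Prob(E_n(s))
\ge\pi(A)\Bigl(1-\frac1s\Bigr)^n ,
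\]
which is \eqref{eq:main}.

Theorem~\ref{thm:speed} gives $\limsup_n\Delta_n(x)^{1/n}\le\rho$. It also gives
$r(x)=\rho$ if $w(x)=\ws$ or $\ws=1$. In the remaining case, \eqref{eq:main} and
\eqref{eq:H} give $\liminf_n\Delta_n(x)^{1/n}\ge1-1/s$ for every $s$ with
$\max\{1,w(x)\}<s<\ws$. Let $s\uparrow\ws$.
\end{proof}

Theorem~\ref{thm:point} contains \cite[Theorem~3]{Wang} under either of its two
sets of assumptions. It also settles the question raised after that theorem: the
Lipschitz conditions can be dropped.

\begin{remark}\label{rem:H}
The rate can be identified without \eqref{eq:H}. Let $M\geq 1$ be the essential
supremum of $w$ under $p$, so that \eqref{eq:H} says $M=\ws$. Given $x$ with
$\pi\{x\}<1$, put $m=\max\{w(x),M\}$. The set $\{w\le m\}$ contains $x$ and has
full $p$-measure, so we may take it as the state space. On it, the supremum of $w$
is $m$, and either $w(x)=m$ or \eqref{eq:H} holds. Theorems~\ref{thm:speed}
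and~\ref{thm:point} then give
\[
r(x)=1-\frac1{\max\{w(x),M\}} .
\]
In particular, if \eqref{eq:H} fails, then $r(x)<\rho$ for $\pi$-almost every $x$.
So \eqref{eq:H} is necessary in Theorem~\ref{thm:point}.
\end{remark}

\begin{example}[A supremum that is not attained]
On $[0,\infty)$, let the target density be $e^{-x}$ and the proposal density be
$\frac12e^{-x}+e^{-2x}$. Then $1/w(x)=\frac12+e^{-x}$, so $\ws=2$ is approached
only where the target density tends to zero. Neither set of assumptions in
\cite[Theorem~3]{Wang} holds, but Theorem~\ref{thm:point} gives $r(x)=\frac12$ for
all $x$. More precisely, $\pi(w\ge s)=1/s-1/2$ for $1\le s\le2$. Choosing
$1/s=\frac12+\frac1{2n+2}$ in \eqref{eq:main}, we obtain
\[
\frac{2^{-n}}{e\,(2n+2)}\le\Delta_n(x)\le2^{-n}\qquad\text{whenever } 2n+2>e^x .
\]
\end{example}

\section{IMH on discrete state spaces}\label{sec:discrete}

Nothing in Section~\ref{sec:general} depends on the nature of $\calX$, so the
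discrete results need no new argument.

\begin{corollary}\label{cor:discrete}
Let $\calX$ be finite or countable, with $p\{y\}>0$ for all $y$. Then $r(x)=\rho$
for every $x$ with $\pi\{x\}<1$. If $w(x_1)=\ws$ for some $x_1$, then
\[
(1-\pi\{x_1\})\,\rho^n\ \le\ d(n)\ \le\ \Bigl(1-\inf_{y}\pi\{y\}\Bigr)\rho^n .
\]
If $\ws$ is not attained, then $d(n)=\rho^n$.
\end{corollary}

\begin{proof}
Every state of positive weight has positive $\pi$-mass, so \eqref{eq:H} holds and
Theorem~\ref{thm:point} applies. The two-sided bound follows from
Theorem~\ref{thm:speed}. If $\ws$ is not attained, choose distinct states $x_j$
with $w(x_j)\to\ws$. Then $\pi\{x_j\}\to0$, so \eqref{eq:hold} gives
$d(n)\ge\rho^n$, matching the upper bound of Theorem~\ref{thm:speed}.
\end{proof}

When $\ws$ is attained, taking $s=\ws$ in \eqref{eq:main} also gives an explicit
constant: $\Delta_n(x)\ge\pi(w=\ws)\,\rho^n$ for every $x$ with $w(x)<\ws$.

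\section{Connections with rejection sampling}\label{sec:rej}

The inequality $V_k\ge s$ reads $U_k\le w(Z_k)/s$, which is the acceptance test of
a rejection sampler with envelope constant $s$. Thus $E_n(s)$ is the event that
this sampler fails $n$ times in a row. For the valid constant $s=\ws$, its first
success merges all IMH chains, as Murdoch and Green \cite{MG} observed in their
work on coupling from the past. This gives the upper bound. The lower bound uses
the constants $s<\ws$, which are too small for exact sampling. Until such a
sampler succeeds, no chain enters or leaves $\{w\ge s\}$, and
Lemma~\ref{lem:light} shows that the other outcomes cannot cancel the resulting
discrepancy.

\end{document}
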